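\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Skew-symmetric prolongations via $3$-forms of minimal support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Nagy and Olmos--Reggiani that a proper irreducible subalgebra $\g \subset \so(n)$ has $\Lambda^3 \cap (\Lambda^1 \otimes \g)=\{0\}$, unless it is the adjoint representation of a compact simple Lie algebra. We show that an element of minimal support in this space is the Cartan form of a simple Lie algebra, and then read off $\g$ from the corresponding Casimir operator. No classification, holonomy theory or Riemannian geometry is used.
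\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be a Euclidean vector space and let $\g \subseteq \so(V)$ be a Lie subalgebra. A $3$-form $T$ on $V$ determines skew-symmetric endomorphisms $T_x$, $x \in V$, by $\langle T_xy,z\rangle=T(x,y,z)$. The \emph{skew-symmetric prolongation} of $\g$, considered by Agricola and Friedrich in \cite{AF}, is the space
\begin{equation*}
\cP=\Lambda^3V \cap (\Lambda^1V \otimes \g)=\{T \in \Lambda^3V : T_x \in \g \ \mbox{for all} \ x \in V\}.
\end{equation*}
It measures the non-uniqueness of connections with $3$-form torsion on a $G$-structure, since the difference of two such connections lies in $\cP$ at each point. For irreducible representations it was determined by Nagy \cite[Theorem 1.1]{Nagy} and, independently, by Olmos and Reggiani \cite{OR}, who call the result the skew-torsion holonomy theorem.

\begin{teo} \label{main}
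Let $\g$ be a proper Lie subalgebra of $\so(V)$ acting irreducibly on $V$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\cP=\{0\}$;
\item[(ii)] $(\g,V)$ is the adjoint representation of a compact simple Lie algebra, and $\cP$ is the line spanned by its Cartan form $(x,y,z) \mapsto \langle [x,y],z\rangle$.
\end{itemize}
\end{teo}

The proof in \cite{Nagy} attaches a $\g$-valued curvature tensor to each element of $\cP$. It then appeals to the description of such tensors in \cite{CS} and goes through Berger's list, using a theorem on invariant spinors from \cite{AF}. The proof in \cite{OR} needs no classification but is geometric. It separates the groups which are transitive on the unit sphere from those which are not, and relies among other things on a decomposition theorem for compact homogeneous spaces (see the introduction of \cite{OR2}). For irreducible subalgebras of $\mathfrak{gl}(n)$ the analogous classification is given in \cite{Galaev}.

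The proof presented here consists of linear algebra and one textbook fact on highest weights, recalled in Section \ref{prelim}. We choose $T \neq 0$ in $\cP$ with kernel of largest possible dimension. This choice alone forces $T$ to be the Cartan form of a simple Lie algebra $\fk \subseteq \g$. A trace computation then gives the Casimir operator of $\fk$ on the orthogonal complement of $\fk$ in $\g$. If $T$ has a kernel, the eigenspaces of this operator show that $\g=\so(V)$. If it has none, a highest weight vector in the complement would produce a non-zero element of $\cP$ which does have a kernel, so $\g=\fk$.

Two ingredients come from earlier work. The first is that the Jacobi defect of an element of $\cP$ is a $4$-form whose contractions are degenerate elements of $\cP$. This is exploited in \cite[Section 3]{Nagy} when the space of curvature tensors is a line. The same $4$-form is used in \cite{OR}, where the transitive case is an induction on the dimension. The second is Lemma \ref{casimir}, which for non-degenerate $T$ is a special case of Kostant's results \cite{Kostant} on the Casimir operator of an exterior algebra. Both are proved below. What we add is the extremal choice of $T$ and the arguments of Section \ref{structure}.

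Section \ref{prelim} fixes notation and Section \ref{minimal} deals with forms of minimal support. Theorem \ref{main} is proved in Section \ref{structure}. In Section \ref{appl} we note that the Pl\"ucker type theorem of \cite{Nagy} already follows from the part of the argument which does not involve weights.

\section{Preliminaries} \label{prelim}
We identify $\Lambda^2V$ with $\so(V)$ by $(x \wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$, so that $[A,x \wedge y]=Ax \wedge y+x \wedge Ay$. Orthogonality in $\so(V)$ refers to the trace form. For a $3$-form $T$ we have $T_xy=-T_yx$, and the natural action of $A \in \so(V)$ on $T$ is given by
\begin{equation} \label{action}
(A \cdot T)_x=[A,T_x]-T_{Ax}.
\end{equation}
In particular $\cP$ is a $\g$-module. The \emph{kernel} of $T$ is $\Ker T=\{x \in V : T_x=0\}$, and its \emph{support} is $(\Ker T)^{\perp}$. Every $T_x$ vanishes on the kernel, and hence takes values in the support. We call $T$ \emph{degenerate} if $\Ker T \neq \{0\}$.

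We also need the following standard fact \cite[13.4, 21.3 and 22.3]{Hum}. Let $\fk$ be a compact simple Lie algebra with an invariant inner product, an orthonormal basis $\{e_j\}$ and a Cartan subalgebra $\ft$. Weights are regarded as elements $\mu$ of $\ft^{\star}$, with $x \in \ft$ acting by $i\mu(x)$. Let $\rho$ be half the sum of the positive roots and put $q(\mu)=\langle \mu,\mu+2\rho\rangle$. Then:
\begin{itemize}
\item[$(\ast)$] on the irreducible complex $\fk$-module of highest weight $\lambda$, the Casimir operator $-\sum_j e_j^2$ equals $q(\lambda)$, and $q(\mu) \le q(\lambda)$ for every weight $\mu$ of this module.
\end{itemize}

\section{Forms of minimal support} \label{minimal}
In this section $\g \subseteq \so(V)$ is any subalgebra with $\cP \neq \{0\}$.

\begin{defi}
A non-zero element of $\cP$ is \emph{minimal} if its support has the least dimension among the non-zero elements of $\cP$.
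\end{defi}

We fix a minimal $T$ and write
\begin{equation*}
U=\Ker T, \qquad W=U^{\perp}, \qquad \fk=\{T_x : x \in V\} \subseteq \g.
\end{equation*}

\begin{lema} \label{simple}
The following hold:
\begin{itemize}
\item[(i)] $\fk \cdot T=0$, that is $[T_x,T_y]=T_{T_xy}$ for all $x,y$ in $V$;
\item[(ii)] the bracket $[x,y]=T_xy$ makes $W$ a compact simple Lie algebra, and $x \mapsto T_x$ is an isomorphism of $W$ onto $\fk$;
\item[(iii)] every endomorphism of $W$ commuting with $\fk$ is a real scalar.
\end{itemize}
\end{lema}
\begin{proof}
(i) We may assume that $0 \neq x \in W$. The form $S=T_x \cdot T$ lies in $\cP$, and by \eqref{action}
$$ S_y=[T_x,T_y]-T_{T_xy}. $$
This vanishes for $y \in U$ and also for $y=x$. Thus $\Ker S$ is strictly larger than $U$, and $S=0$ by minimality.

(ii) The map $x \mapsto T_x$ is injective on $W$, and by (i) it carries the bracket to the commutator. So $W$ is a non-abelian Lie algebra isomorphic to $\fk$, and its inner product is invariant. Let $I \neq \{0\}$ be an ideal of $W$ and let $p:V \to I$ be the orthogonal projection. The complement of $I$ in $W$ is an ideal commuting with $I$, so the form $T'=T(p\,\cdot,p\,\cdot,p\,\cdot)$ satisfies $T'_x=T_{px}$. Hence $T'$ is an element of $\cP$ with support $I$, and $I=W$ by minimality.

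(iii) If $Q$ commutes with $\fk$ then $[Qx,y]=Q[x,y]=[x,Qy]$, that is
$$ T(Qx,y,z)=T(x,y,Q^tz)=T(x,Qy,z) $$
for all $x,y,z$ in $W$. The equality of the outer terms, with the arguments permuted cyclically, gives $T(x,Qy,z)=T(x,y,Qz)$. Therefore $Q=Q^t$. The eigenspaces of $Q$ are ideals, so $Q$ is a scalar.
\end{proof}

Let $\{e_j\}$ be an orthonormal basis of $W$, put $T_j=T_{e_j}$, and let $\pi$ be the orthogonal projection of $V$ onto $W$. The Casimir operator of $\fk$ on $V$ commutes with $\fk$ and vanishes on $U$. By Lemma \ref{simple}, (iii) it is therefore given by
\begin{equation*}
-\sum_j T_j^2=c\,\pi
\end{equation*}
for some $c>0$. Let $\fm$ be the orthogonal complement of $\fk$ in $\g$. It is a $\fk$-module, with Casimir operator $CA=-\sum_j [T_j,[T_j,A]]$.

\begin{lema} \label{casimir}
For all $A$ in $\fm$ we have $CA=c\,(\pi A+A\pi)$.
\end{lema}
\begin{proof}
Expanding the brackets gives $CA=c\,(\pi A+A\pi)+2\sum_j T_jAT_j$. For $x,y$ in $V$ we use $T_jx=-T_xe_j$ to compute
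\begin{equation*}
\sum_j \langle T_jAT_jx,y\rangle=-\sum_j \langle AT_xe_j,T_ye_j\rangle=\tr (AT_xT_y)=\frac{1}{2}\tr (A[T_x,T_y]),
\end{equation*}
where the last step holds because $A$ is skew-symmetric. This vanishes, since $[T_x,T_y] \in \fk$ is orthogonal to $A$.
\end{proof}

\section{Structure of the prolongation} \label{structure}
We treat separately the cases when $\cP$ does and does not contain a non-zero degenerate form.

\begin{pro} \label{deg}
If $\g$ acts irreducibly on $V$ and $\cP$ contains a non-zero degenerate form, then $\g=\so(V)$.
\end{pro}
\begin{proof}
Let $T$ be minimal, so that $U \neq \{0\}$. The operator $A \mapsto \pi A+A\pi$ on $\so(V)$ has eigenvalues $2,1,0$, with eigenspaces $\Lambda^2W$, $W \wedge U$, $\Lambda^2U$. By Lemma \ref{casimir} it preserves $\fm$. Since $\fk \subseteq \Lambda^2W$, it follows that
\begin{equation*}
\g=(\g \cap \Lambda^2W) \oplus (\g \cap (W \wedge U)) \oplus (\g \cap \Lambda^2U).
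\end{equation*}
The middle summand is a $\fk$-submodule of $W \wedge U \cong W \otimes U$, where $\fk$ acts trivially on $U$. The orthogonal projection onto it commutes with $\fk$, so by Lemma \ref{simple}, (iii) it has the form $1_W \otimes p$. Thus
$$ \g \cap (W \wedge U)=W \wedge U' $$
for some subspace $U' \subseteq U$.

If $B \in \g \cap \Lambda^2U$, $w \in W$ and $u \in U'$, then $w \wedge Bu=[B,w \wedge u]$ lies in $\g$. Hence $BU' \subseteq U'$. All three summands of $\g$ therefore preserve $W \oplus U'$, and $U'=U$ by irreducibility. So $\g$ contains $W \wedge U$. This subspace generates $\so(V)$, because $[a \wedge b,a \wedge b']=b \wedge b'$ whenever $a,b,b'$ are orthonormal.
\end{proof}

\begin{pro} \label{nondeg}
If no non-zero element of $\cP$ is degenerate, then $\g=\{T_x : x \in V\}$ for every non-zero $T$ in $\cP$.
\end{pro}
\begin{proof}
Any such $T$ is minimal, with $W=V$. The Casimir operator of $\fk$ equals $c$ on $V$ and, by Lemma \ref{casimir}, it equals $2c$ on $\fm$. Suppose that $\fm \neq \{0\}$. Then $\fk \neq \so(V)$, so $\dim V>3$, and a Cartan subalgebra $\ft$ of the Lie algebra $V$ has dimension at least $2$.

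Let $A \in \fm_{\C}$ be a highest weight vector, of weight $\lambda$. By $(\ast)$ we have $q(\lambda)=2c$, whereas $q(\mu) \le c$ for every weight $\mu$ of $V_{\C}$. Hence $\lambda$ is not a weight of $V_{\C}$. Now choose $x \neq 0$ in $\ft$ with $\lambda(x)=0$, so that
$$ [T_x,A]=0. $$
For all $y$ in $\ft$ we have $T_yx=0$, hence $T_yAx=[T_y,A]x=i\lambda(y)Ax$. As $\lambda$ is not a weight of $V_{\C}$, this forces
$$ Ax=0. $$
By \eqref{action} we obtain $(A \cdot T)_x=0$. The real and imaginary parts of $A \cdot T$ are thus degenerate elements of $\cP$, and so $A \cdot T=0$. In other words $[A,T_y]=T_{Ay}$ for all $y$ in $V$. The left side lies in $\fm_{\C}$ and the right side in $\fk_{\C}$, so both vanish. Since $T$ is non-degenerate we get $A=0$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Suppose that $\cP$ contains some $T \neq 0$. Since $\g$ is proper, Proposition \ref{deg} shows that no non-zero element of $\cP$ is degenerate. By Lemma \ref{simple} and Proposition \ref{nondeg}, the bracket $[x,y]=T_xy$ makes $V$ a compact simple Lie algebra with Cartan form $T$, and $\g=\mathrm{ad}(V)$.

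The same applies to any other $S \neq 0$ in $\cP$, so $\g \cdot S=\g \cdot T=0$ by Lemma \ref{simple}, (i). By \eqref{action}, the maps $x \mapsto S_x$ and $x \mapsto T_x$ are then $\g$-equivariant isomorphisms from $V$ onto $\g$. They are proportional by Lemma \ref{simple}, (iii), whence $\cP=\mathbb{R}T$. \qed

\medskip
Conversely, the Cartan form of a compact simple Lie algebra is a non-zero element of the prolongation of its adjoint representation. So these representations never fall under case (i).

\section{Higher prolongations and Pl\"ucker type relations} \label{appl}
The two results below are due to Nagy \cite{Nagy}, the second being the Euclidean case of a conjecture from \cite{FP}. They depend only on Proposition \ref{deg}, and hence not on $(\ast)$.

\begin{coro} \label{higher}
If $\g \subset \so(V)$ is proper and acts irreducibly, then $\Lambda^pV \cap (\Lambda^{p-2}V \otimes \g)=\{0\}$ for all $p \ge 4$.
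\end{coro}
\begin{proof}
Suppose that $F \neq 0$ lies in this space, and choose $x_1,\ldots,x_{p-3}$ such that the $3$-form $T=F(x_1,\ldots,x_{p-3},\cdot,\cdot,\cdot)$ is non-zero. Then $T \in \cP$ and $0 \neq x_1 \in \Ker T$, contradicting Proposition \ref{deg}.
\end{proof}

\begin{coro}
Let $p \ge 4$ and let $F \in \Lambda^pV$ be annihilated by all the elements $F(x_1,\ldots,x_{p-2},\cdot,\cdot)$ of $\so(V)$. Then $F$ is a sum of multiples of the volume forms of mutually orthogonal $p$-planes.
\end{coro}
\begin{proof}
These elements generate a subalgebra $\fr \subseteq \so(V)$ with $\fr \cdot F=0$. Split $V$ orthogonally into irreducible $\fr$-modules $V_k$. Then $F$ vanishes as soon as two of its arguments lie in different summands, so $F=\sum_k F_k$ with $F_k \in \Lambda^pV_k$. The image $\fr_k$ of $\fr$ in $\so(V_k)$ acts irreducibly, annihilates $F_k$, and contains all its $(p-2)$-fold contractions. If $F_k \neq 0$, Corollary \ref{higher} gives $\fr_k=\so(V_k)$. Thus $F_k$ is $\so(V_k)$-invariant, and so it is a multiple of the volume form of $V_k$.
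\end{proof}

\end{document}
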